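# A short proof of the Lipschitz Malkin–Loud theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buică, Llibre and Makarenkov proved existence and uniqueness of periodic solutions that bifurcate from a nondegenerate family under a Lipschitz perturbation. We give a short, elementary proof. Replacing the variational equation by an exact secant equation removes the Taylor remainder. What is left is one linear boundary value problem, one contraction and a product estimate. We also show by examples that three details of the printed statement need correction.

## 1. The theorem and its background

Consider

$$\dot x=f(t,x)+\varepsilon g(t,x,\varepsilon),\qquad x\in\mathbb R^n,\quad 0\le\varepsilon\le1. \tag{1}$$

Here $f$ is $C^2$, and $g$ is continuous and Lipschitz in $x$ uniformly on compact sets. Both are $T$-periodic in $t$. "Periodic" always means $T$-periodic, and we identify a periodic solution with its restriction to $[0,T]$. Let $X=C([0,T],\mathbb R^n)$, with the supremum norm $\|\cdot\|$, and let $L^1=L^1([0,T],\mathbb R^n)$. A star denotes transposition.

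**Standing hypotheses.** Let $U\subset\mathbb R^k$ be an open ball and let $\xi\in C^1(\overline U,\mathbb R^n)$. For every $h\in\overline U$, assume:

- $D\xi(h)$ has rank $k$, and the solution $x_h$ of $\dot x=f(t,x)$ with $x_h(0)=\xi(h)$ is periodic;
- the Floquet multiplier $1$ of $\dot v=D_xf(t,x_h(t))v$ has geometric multiplicity $k$.

Nothing is assumed about algebraic multiplicity. Let $\Psi_h(t)$ be an $n\times k$ matrix whose columns are linearly independent periodic solutions of $\dot u=-D_xf(t,x_h(t))^*u$, with $\Psi_h(0)$ of class $C^1$ in $h$. Malkin's bifurcation function is

$$M(h)=\int_0^T\Psi_h(t)^*g(t,x_h(t),0)\,dt .$$

For $w\in X$, write

$$p(h,w,\varepsilon)=g(\cdot,x_h+w,\varepsilon)\in L^1 .$$

Uniqueness near a point $h_0\in U$ uses two further conditions.

**(D)** There is $\lambda>0$ such that $|M(h)-M(h')|\ge\lambda|h-h'|$ for all $h,h'$ near $h_0$.

**(H)** The Lipschitz constant of the map $h\mapsto p(h,w,\varepsilon)-p(h,0,0)$, from $B_\delta(h_0)$ to $L^1$, tends to $0$ as $\delta\to0$, uniformly for $\|w\|<\delta$ and $0\le\varepsilon\le\delta$.

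**Theorem.** *Under the standing hypotheses, the following hold.*

**(a)** *Let $\varphi_j$ be periodic solutions of (1) with $\varepsilon=\varepsilon_j$, where $0<\varepsilon_j\to0$. If $\varphi_j(0)\to\xi(h_0)$ with $h_0\in U$, then $M(h_0)=0$.*

**(b)** *Suppose $M\neq0$ on $\partial U$ and $\deg(M,U)\ne0$. Then for every small $\varepsilon>0$, equation (1) has a periodic solution $\varphi_\varepsilon$ with $\|\varphi_\varepsilon-x_{h_\varepsilon}\|=O(\varepsilon)$ for some $h_\varepsilon\in U$.*

**(c)** *Suppose, in addition to the hypotheses of (b), that $h_0$ is the only zero of $M$ in $\overline U$ and that (D) and (H) hold. Then $\varphi_\varepsilon(0)\to\xi(h_0)$. Moreover, there are $\rho,\varepsilon_1>0$ such that, for $0<\varepsilon\le\varepsilon_1$, $\varphi_\varepsilon$ is the only periodic solution of (1) with initial value in $B_\rho(\xi(h_0))$.*

### Relation to the original statement

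This is the main theorem, Theorem 3, of Buică, Llibre and Makarenkov [1]. All labels and comments on wording refer to that arXiv version. The standing hypotheses are their (A10) and (A11), and (D) is their (A12). Parts (a)–(c) are their (C13)–(C15).

Condition (H) is an integrated form of their "piecewise differentiability" condition (A9). In the form used in their proof, that condition reads as follows.

**(A9′)** For small $\delta>0$ there are numbers $\omega(\delta)$, tending to $0$ with $\delta$, and measurable sets $\Sigma_\delta\subset[0,T]$ of measure at most $\omega(\delta)$, such that

$$|g(t,z+\zeta,\varepsilon)-g(t,z,0)-g(t,z'+\zeta,\varepsilon)+g(t,z',0)|\le\omega(\delta)|z-z'| \tag{2}$$

whenever $t\in[0,T]\setminus\Sigma_\delta$, $\;z,z'\in B_\delta(x_{h_0}(t))$, $\;|\zeta|<\delta$ and $0\le\varepsilon\le\delta$.

*Condition (A9′) implies (H).* Let $\kappa\ge1$ be a Lipschitz constant of $h\mapsto x_h\in X$, and let $\ell$ be one for $g$ near the orbit. Apply (2) with $\kappa\delta$ in place of $\delta$, and with $z=x_h(t)$, $z'=x_{h'}(t)$, $\zeta=w(t)$. On $\Sigma_{\kappa\delta}$, bound the left side by $2\ell|z-z'|$ instead. Integrating in $t$ bounds the constant in (H) by $\kappa(T+2\ell)\,\omega(\kappa\delta)$, which tends to $0$.

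The printed statement in [1] differs in three details:

1. In (A9), the ball is centred at $x_{h_0}(0)$ rather than $x_{h_0}(t)$. However, the proof of Lemma 3 of [1] applies (A9) along the orbit.
2. In (C13), $h_0\in\partial U$ is allowed.
3. In (C13), $\varepsilon_j=0$ is allowed.

Read literally, each of these makes the statement false, as Section 4 shows. Apart from these corrections, no hypothesis is strengthened and no conclusion is weakened.

### Previous proofs

For smooth $g$ and a simple zero of $M$, the result goes back to Malkin [7] and Loud [6]. Later treatments of the smooth case include [3, 8], and higher-order versions appear in [10]. Kamenskii, Makarenkov and Nistri [5] avoid Lyapunov–Schmidt reduction by a scaling. Their argument requires a $C^1$ perturbation, and they apply it to a limit cycle. In [4] they prove local versions of (a) and (b) for Lipschitz perturbations in Banach spaces, without uniqueness.

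The only proof I know of the whole theorem is that of [1] and its journal version [2]. In [1], the periodicity condition is written as $P(z)+\varepsilon Q(z,\varepsilon)=0$, where $Q$ is built from a difference quotient of the flow. The reduced equation is $\varepsilon^{-1}\pi P+\pi Q=0$, with $\pi$ a coordinate projection. Most of the work goes into controlling these two terms:

- The first needs a nonsmooth implicit function lemma and a second-order analysis using symmetry of Hessians (Lemmas 1 and 4 and Theorem 1 of [1]).
- The second needs four-point inequalities and Grönwall estimates to transfer (A9) from $g$ to $Q$ (Lemmas 2 and 3 of [1]).

A further argument then puts the family locally in graph form.

### What is new

The contribution is the proof. We arrange the reduction so that the bifurcation equation is *exactly*

$$\Lambda_{h,w}\,g(\cdot,x_h+w,\varepsilon)=0 .$$

Here $\Lambda_{h,w}$ is a linear map that is $C^1$ in $(h,w)$, does not depend on $g$ or $\varepsilon$, and is Malkin's integral when $w=0$. There is no singular term and no difference quotient of the flow, so both groups of estimates disappear. The construction works on all of $\overline U$ at once, without charts.

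The ingredients are classical: Hadamard's integral formula, Schmidt's device of making a linear problem invertible by a finite-rank term (see [9]), and the splitting into a point of the family plus a transversal correction (as in [4]). Beyond calculus and basic ODE theory, we use only polynomial approximation, the contraction principle and the Brouwer degree.

## 2. Proof of the theorem

### Step 1. A linear problem

Choose matrices $E_h$ of size $n\times k$ and $N_h$ of size $k\times n$, both $C^1$ in $h\in\overline U$, such that

$$\Psi_h(0)^*E_h=I_k,\qquad N_hD\xi(h)\ \text{is invertible}. \tag{3}$$

For example, take $E_h=\Psi_h(0)\big(\Psi_h(0)^*\Psi_h(0)\big)^{-1}$, and let $N_h$ be a polynomial matrix uniformly close to $D\xi(h)^*$.

For $h\in\overline U$ and $w\in X$, define the secant matrix

$$A_{h,w}(t)=\int_0^1D_xf\big(t,x_h(t)+\theta w(t)\big)\,d\theta .$$

Then $f(t,x_h+w)-f(t,x_h)=A_{h,w}w$. Hence $x_h+w$ solves (1) if and only if

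$$\dot w=A_{h,w}w+\varepsilon\,p(h,w,\varepsilon). \tag{4}$$

**Lemma.** *There is $r>0$ such that, for $(h,w)\in\Omega:=\overline U\times\{\|w\|\le r\}$ and $q\in L^1$, the linear problem*

$$\dot v=A_{h,w}v+q,\qquad v(T)-v(0)=E_hN_hv(0) \tag{5}$$

*has a unique solution $v$. The linear operators*

$$G_{h,w}:L^1\to X,\quad q\mapsto v,\qquad\qquad \Lambda_{h,w}:L^1\to\mathbb R^k,\quad q\mapsto N_hv(0)$$

*are bounded, Lipschitz, $C^1$ functions of $(h,w)\in\Omega$ in the operator norm. Moreover,*

$$\Lambda_{h,0}\,q=\int_0^T\Psi_h(t)^*q(t)\,dt. \tag{6}$$

*Proof.* First let $w=0$, so that $A_{h,0}=D_xf(t,x_h)$. Every solution of (5) satisfies $(\Psi_h^*v)'=\Psi_h^*q$. By periodicity of $\Psi_h$ and (3),

$$\int_0^T\Psi_h^*q\,dt=\Psi_h(0)^*\big(v(T)-v(0)\big)=N_hv(0).$$

This is (6).

If also $q=0$, it follows that $N_hv(0)=0$, and hence $v(T)=v(0)$. Differentiating $x_h(T)=\xi(h)$ in $h$ shows that the monodromy matrix fixes the $k$ independent columns of $D\xi(h)$. By the multiplicity hypothesis, they span its fixed space. Thus $v(0)=D\xi(h)c$ for some $c$, and (3) gives $c=0$. So for $w=0$ the homogeneous problem has only the zero solution.

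For general $w$, let $Y$ solve $\dot Y=A_{h,w}Y$, $Y(0)=I$. By variation of constants, (5) is equivalent to

$$v(t)=Y(t)\Big(v(0)+\int_0^tY^{-1}q\,ds\Big),\qquad Jv(0)=Y(T)\int_0^TY^{-1}q\,ds, \tag{7}$$

where $J=I+E_hN_h-Y(T)$. We have just shown that the matrix $J$ is invertible on $\overline U\times\{0\}$.

Since $f$ is $C^2$, the map $(h,w)\mapsto A_{h,w}$ is $C^1$ in the supremum norm. So is $(h,w)\mapsto Y$, because $Y=(\mathrm{Id}-V_A)^{-1}I$, where the Volterra operator $(V_AZ)(t)=\int_0^tAZ\,ds$ is a bounded linear function of $A$. Therefore $J$ stays invertible near $\overline U\times\{0\}$, and (7) shows that $G$ and $\Lambda$ are $C^1$ there.

As $\overline U$ is compact, for small $r$ both maps are defined and bounded on $\Omega$, together with their derivatives. They are Lipschitz because $\Omega$ is convex. ∎

### Step 2. The exact bifurcation equation

On $\Omega\times[0,1]$, define

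$$K(h,w,\varepsilon)=G_{h,w}\,p(h,w,\varepsilon),\qquad m(h,w,\varepsilon)=\Lambda_{h,w}\,p(h,w,\varepsilon).$$

By (6), $m(h,0,0)=M(h)$. For $\varepsilon>0$ and $(h,w)\in\Omega$,

$$\begin{cases}x_h+w\text{ is a periodic solution of (1)},\\ N_hw(0)=0\end{cases}
\iff
\begin{cases}w=\varepsilon K(h,w,\varepsilon),\\ m(h,w,\varepsilon)=0.\end{cases} \tag{8}$$

Indeed, by (4), each side says that $v=w$ solves (5) with $q=\varepsilon p(h,w,\varepsilon)$ and that $N_hw(0)=0$.

By the Lemma and the hypotheses on $g$, the maps $K$ and $m$ are continuous. They are also bounded by a constant $C$ and $C$-Lipschitz in each of $h$ and $w$, with $C$ independent of $\varepsilon$. If $C\varepsilon\le\min(r,\tfrac12)$, then $w\mapsto\varepsilon K(h,w,\varepsilon)$ is a contraction of the ball $\|w\|\le r$. Its unique fixed point $w_\varepsilon(h)$ satisfies

$$\|w_\varepsilon(h)\|\le C\varepsilon,\qquad \|w_\varepsilon(h)-w_\varepsilon(h')\|\le2C\varepsilon|h-h'|. \tag{9}$$

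The second bound follows by subtracting the two fixed point equations.

Put

$$M_\varepsilon(h)=m(h,w_\varepsilon(h),\varepsilon).$$

This function is continuous. By (9), continuity of $m$ and compactness of $\overline U$,

$$M_\varepsilon\to M\quad\text{uniformly on }\overline U\text{ as }\varepsilon\to0. \tag{10}$$

By (8), every zero $h$ of $M_\varepsilon$ gives a periodic solution $x_h+w_\varepsilon(h)$.

### Step 3. Proof of (a) and (b)

Let $\varphi_j$ be as in (a). The $C^1$ function $(h,z)\mapsto N_h(z-\xi(h))$ vanishes at $(h_0,\xi(h_0))$. Its $h$-derivative there is the invertible matrix $-N_{h_0}D\xi(h_0)$. For large $j$, the implicit function theorem therefore gives $h_j\to h_0$ with

$$N_{h_j}\big(\varphi_j(0)-\xi(h_j)\big)=0 .$$

By continuous dependence of solutions, $\|\varphi_j-x_{h_j}\|\to0$. So (8) applies with $w=\varphi_j-x_{h_j}$, and for large $j$,

$$\varphi_j=x_{h_j}+w_{\varepsilon_j}(h_j),\qquad M_{\varepsilon_j}(h_j)=0,\qquad h_j\to h_0. \tag{11}$$

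Now (10) gives $M(h_0)=0$. This proves (a).

Under the hypotheses of (b), (10) gives $\deg(M_\varepsilon,U)=\deg(M,U)\ne0$ for small $\varepsilon$. Hence $M_\varepsilon$ has a zero $h_\varepsilon\in U$. By (9), the solution $\varphi_\varepsilon=x_{h_\varepsilon}+w_\varepsilon(h_\varepsilon)$ proves (b).

### Step 4. Proof of (c)

By (10), every limit point of $h_\varepsilon$ as $\varepsilon\to0$ is a zero of $M$. Thus $h_\varepsilon\to h_0$ and $\varphi_\varepsilon(0)\to\xi(h_0)$.

We claim that $M_\varepsilon$ is injective on a fixed ball about $h_0$ for all small $\varepsilon$. Fix $w$ and $\varepsilon$ with $\|w\|<\delta$ and $0\le\varepsilon\le\delta$, and write

$$m(h,w,\varepsilon)-M(h)=\big[\Lambda_{h,w}-\Lambda_{h,0}\big]\,p(h,w,\varepsilon)+\Lambda_{h,0}\,\big[p(h,w,\varepsilon)-p(h,0,0)\big]. \tag{12}$$

Regard the four factors as functions of $h\in B_\delta(h_0)$. As $\delta\to0$, the supremum and the Lipschitz constant of each bracket tend to $0$, uniformly in $w$ and $\varepsilon$:

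- For the first bracket, this holds because $\Lambda$ and $D_h\Lambda$ are continuous and $\overline U$ is compact.
- For the second, it holds by continuity of $g$ and by (H).

The other two factors are uniformly bounded and uniformly Lipschitz. Since

$$\operatorname{Lip}(ab)\le\operatorname{Lip}(a)\sup|b|+\sup|a|\operatorname{Lip}(b),$$

we can fix $\delta$ so small that (12) is $\lambda/2$-Lipschitz on $B_\delta(h_0)$ and (D) holds on that ball.

Let $h,h'\in B_\delta(h_0)$, and put $w=w_\varepsilon(h)$ and $w'=w_\varepsilon(h')$. If $\varepsilon\le\delta$ and $C\varepsilon<\delta$, then (D) and (9) give

$$\begin{aligned}
|M_\varepsilon(h)-M_\varepsilon(h')|&\ge|m(h,w,\varepsilon)-m(h',w,\varepsilon)|-C\|w-w'\|\\
&\ge\big(\tfrac{\lambda}{2}-2C^2\varepsilon\big)|h-h'| .
\end{aligned}$$

This proves the claim.

Suppose there were periodic solutions $\varphi_j\ne\tilde\varphi_j$ for the same parameters $0<\varepsilon_j\to0$, with both initial values tending to $\xi(h_0)$. By (11), for large $j$ they would come from two distinct zeros of $M_{\varepsilon_j}$ in $B_\delta(h_0)$, contradicting the claim.

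So there are $\rho,\varepsilon_1>0$ such that, for $0<\varepsilon\le\varepsilon_1$, at most one periodic solution starts in $B_\rho(\xi(h_0))$. After decreasing $\varepsilon_1$, the solution $\varphi_\varepsilon$ does start there. This proves (c). ∎

## 3. The graph version

The other main result of [1], its Theorem 2, is a special case of the theorem above, with the same three corrections.

In that result, $\xi(h)=S\binom{h}{\beta_0(h)}$, with $S$ invertible and $\beta_0$ of class $C^1$. One is given a fundamental matrix $Y_h$ of the variational equation, with $Y_h(0)$ of class $C^1$, such that $R=Y_h(0)^{-1}-Y_h(T)^{-1}$ satisfies

$$RS=\begin{pmatrix}R_1&0\\R_2&\Delta\end{pmatrix},$$

where $\Delta$ is an invertible $(n-k)\times(n-k)$ matrix. The bifurcation function is $\int_0^T\pi Y_h(t)^{-1}g(t,x_h(t),0)\,dt$, where $\pi$ selects the first $k$ rows.

We have $R=Y_h(T)^{-1}(\Phi_h-I)$, where $\Phi_h$ is the monodromy matrix. Hence

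$$0=R\,D\xi(h)=RS\binom{I_k}{D\beta_0(h)},$$

which forces $R_1=0$. So $R$ has rank $n-k$ and its first $k$ rows vanish.

The first fact is the multiplicity hypothesis. The second says that the adjoint solutions forming the columns of $\Psi_h=(\pi Y_h^{-1})^*$ are periodic. With this $\Psi_h$, the bifurcation function is $M$, and the theorem applies.

## 4. Why the corrections are needed

In the first two examples, $n=k=1$, $T=2\pi$, $U=(-1,1)$, $\xi(h)=h$ and $\Psi_h=1$. The standing hypotheses hold in both. We write $s_+=\max(s,0)$.

**Condition (A9) at the initial point alone does not give uniqueness.** Take

$$f(t,x)=\cos t,\qquad g(t,x,\varepsilon)=a(t)\,\psi_\varepsilon(x-\sin t),$$

where

$$a(t)=(\sin t-\tfrac12)_+,\qquad \psi_\varepsilon(y)=\operatorname{sgn}(y)\,(|y|-\varepsilon)_+ .$$

Then $x_h=h+\sin t$ and $M(h)=h\int_0^{2\pi}a\,dt$. So $h_0=0$ is the only zero of $M$, the degree is $1$, and (D) holds.

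For $|x|\le\frac14$ and $\varepsilon\le\frac14$, we have $g=a(t)(x-\sin t+\varepsilon)$ for every $t$. Hence, for $\delta\le\frac18$, the left side of (2) vanishes whenever $z,z',\zeta\in B_\delta(0)$ and $\varepsilon\le\delta$. Thus the printed (A9) holds. Yet every $x_h$ with $|h|\le\varepsilon$ is a periodic solution of (1), so uniqueness fails.

**Part (a) can fail on $\partial U$.** Take $f(t,x)=-\big((x-1)_+\big)^3$ and $g=1$. Then $M\equiv2\pi$, but the equilibria $1+\varepsilon^{1/3}$ converge to $\xi(1)$. If the standing hypotheses hold on a larger ball, then (a), applied to that ball, does cover $\partial U$.

**Part (a) needs $\varepsilon_j>0$.** Otherwise the choice $\varepsilon_j=0$, $\varphi_j=x_h$ would force $M(h)=0$ for every $h\in U$ and every $g$.

The corrected condition (A9′) covers the intended applications. Suppose $g$ is independent of $\varepsilon$ and is affine in $x$ on each region cut out by finitely many hyperplanes. Suppose also that $x_{h_0}(t)$ lies on these hyperplanes only for a null set of times. Let $\Sigma_\delta$ be the set of times at which $x_{h_0}(t)$ is within $2\delta$ of them. Its measure tends to $0$, and outside it the left side of (2) vanishes. So (A9′) holds. This includes the four-dimensional example in Section 5 of [1].

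## References

1. A. Buică, J. Llibre, O. Makarenkov, *Bifurcations from nondegenerate families of periodic solutions*, arXiv:0909.4350 (2009).
2. A. Buică, J. Llibre, O. Makarenkov, *Bifurcations from nondegenerate families of periodic solutions in Lipschitz systems*, J. Differential Equations 252 (2012), 3899–3919.
3. A. Buică, J.-P. Françoise, J. Llibre, *Periodic solutions of nonlinear periodic differential systems with a small parameter*, Commun. Pure Appl. Anal. 6 (2007), 103–111.
4. M. Kamenskii, O. Makarenkov, P. Nistri, *Periodic bifurcation for semilinear differential equations with Lipschitzian perturbations in Banach spaces*, Adv. Nonlinear Stud. 8 (2008), 271–288; arXiv:0709.4679.
5. M. Kamenskii, O. Makarenkov, P. Nistri, *Variables scaling to solve a singular bifurcation problem with applications to periodically perturbed autonomous systems*, arXiv:0909.4258 (2009).
6. W. S. Loud, *Periodic solutions of a perturbed autonomous system*, Ann. of Math. 70 (1959), 490–529.
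7. I. G. Malkin, *On Poincaré's theory of periodic solutions* (Russian), Prikl. Mat. Meh. 13 (1949), 633–646.
8. M. B. H. Rhouma, C. Chicone, *On the continuation of periodic orbits*, Methods Appl. Anal. 7 (2000), 85–104.
9. M. M. Vainberg, V. A. Trenogin, *Theory of Branching of Solutions of Non-linear Equations*, Noordhoff, 1974.
10. M. R. Cândido, J. Llibre, D. D. Novaes, *Persistence of periodic solutions for higher order perturbed differential systems via Lyapunov–Schmidt reduction*, Nonlinearity 30 (2017), 3560–3586.
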